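\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\UO}{\mathcal{U}_n^{\CO}}
\newcommand{\UD}{\mathcal{U}_n^{\CD}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\et}{\text{\textup{\'et}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Derived universal $\CD$-modules]{Derived universal $\CD$-modules and algebraic structures on the formal disc}
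\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the DG category of all universal $\CD$-modules of dimension $n$ is the category of quasi-coherent complexes on the classifying stack of the automorphism group of the formal disc, and likewise for universal $\CO$-modules. No convergence, finiteness or boundedness hypothesis is needed. The main step is to show that the prestack of algebraic structures on the formal disc has the quasi-coherent cohomology of a point. We deduce that universal complexes which are bounded below are convergent, and we construct an unbounded one which is not. For curves the equivalences hold in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quasi-conformal vertex algebra produces a $\CD$-module on every smooth curve, and these $\CD$-modules vary in families and are compatible with \'etale maps \cite{FBZ}. Beilinson and Drinfeld call such a system a \emph{universal $\CD$-module}. They assert that it is the same thing as a representation of the group $G$ of automorphisms of the formal disc \cite[2.9.9]{BD}. In dimension two and above, chiral algebras live in DG categories \cite{FG}, so the statement one wants is a derived one: a homotopy coherent system of \emph{complexes} of $\CD$-modules should be the same thing as an object of $\QCoh(BG)$.

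The closest earlier work is that of Cliff \cite{C}. She identifies universal $\CD$-modules with representations of a dense subgroup $G^\et\subset G$, and proves that $\Rep(G)$ is equivalent to the full subcategory of \emph{convergent} universal $\CD$-modules. She leaves open whether this subcategory is everything. In the derived setting she builds convergence into the definitions on both sides, and does not compare the category of all universal complexes with $\QCoh(BG)$. Universal modules of finite rank are discussed by Jordan and Orem \cite[\S4]{JO}; their differential-geometric counterparts are governed by the finite order theorems of Palais--Terng \cite{PT} and Epstein--Thurston \cite{ET}. Recent work of Nafcha on derived universal factorisation algebras \cite{Na} is formulated directly on moduli of formal discs.

In this paper we prove the derived statement for all complexes. Passing to hearts answers Cliff's question, but the main difficulty is in the higher $\Ext$ groups. Density of $G^\et$ says nothing about them, because a cochain on $G^\et$ has no reason to depend on only finitely many Taylor coefficients. We control them by computing the cohomology of the quotient $G^\et\backslash G$.

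\subsection{The main objects}
Write $t=(t_1,\dots,t_n)$. For a $k$-algebra $R$, let $G(R)$ be the group, under composition, of tuples $g\in R[[t]]^n$ with nilpotent constant term and invertible Jacobian. Let $K\subset G$ be the subgroup where $g(0)=0$. Let $R\{t\}\subset R[[t]]$ be the henselisation of $R[t]$ along $(t)$. Tuples with entries in $R\{t\}$ form subgroups $G^\et\subset G$ and $K^\et\subset K$.

Consider the category of smooth families $X\to S$ of relative dimension $n$. A morphism is a commutative square for which $X\to X'\times_{S'}S$ is \'etale. The DG categories of \emph{universal complexes} of $\CO$-modules and of $\CD$-modules are the limits
\[
\UO=\lim_{X/S}\QCoh(X),\qquad \UD=\lim_{X/S}\QCoh\big((X/S)_\dR\big),
\]
where $(X/S)_\dR=X_\dR\times_{S_\dR}S$ and $X_\dR(R)=X(R_\red)$. These are the unrestricted categories of \cite[\S8.2]{C}.

Finally, let $g_{\le c}$ denote the truncation of $g$ to degree at most $c$. For $c\ge1$ put $N_c=\{g\in K: g_{\le c}=t\}$ and $K^{(c)}=K/N_c$. We call a universal complex \emph{convergent} if its underlying object of $\UO$ is a filtered colimit of objects pulled back from the various $BK^{(c)}$. Every object coming from Cliff's category $\colim_c\QCoh(BK^{(c)})$ has this property.

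\subsection{The plan of the paper and the results}
In Section \ref{s:germs} we express $\UO$ and $\UD$ through $BK^\et$ and $BG^\et$, and introduce the common fibre $Y$ of their maps to $BK$ and $BG$. In Section \ref{s:acyclic} we prove that $Y$ is acyclic in characteristic zero, which gives full faithfulness. Section \ref{s:reps} supplies essential surjectivity. Section \ref{s:conv} deals with convergence, and Section \ref{s:curves} proves that $Y$ is acyclic for $n=1$ over any field. The outcome is the following.

\begin{thm}\label{t:main}
Let $k$ be a field and $n\ge1$. Assume that $k$ has characteristic zero, or that $n=1$.
\begin{enumerate}
\item There are t-exact symmetric monoidal equivalences of DG categories
\[
\QCoh(BK)\simeq\UO,\qquad \QCoh(BG)\simeq\UD .
\]
On hearts, they identify $\Rep(K)$ and $\Rep(G)$ with the categories of all universal $\CO$-modules and all universal $\CD$-modules.
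\item For every prestack $Z$ over $BG$, pullback is an equivalence
\[
\QCoh(Z)\simeq\QCoh(Z\times_{BG}BG^\et).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{t:conv}
Let $k$ have characteristic zero.
\begin{enumerate}
\item The bounded below parts of $\UO$ and $\UD$ are $D^+(\Rep K)$ and $D^+(\Rep G)$. The whole categories are the left completions of these.
\item Every universal complex which is bounded below is convergent.
\item For every $n\ge1$, some object of $\UO$ is not convergent.
\end{enumerate}
\end{thm}

We do not know whether Theorem \ref{t:main} holds when $k$ has positive characteristic and $n\ge2$; see Remark \ref{r:open}.

Several ingredients have known models. Deducing full faithfulness from contractibility of a fibre follows Gaitsgory \cite{Ga}. The contraction in \ref{ss:Q} is an algebraic form of Cauchy's integral formula, and \ref{ss:Y} imitates the proof of the Poincar\'e lemma. The weight grading in \ref{ss:heart} is the one that Cliff uses for finite-dimensional representations.

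\subsection{Conventions and notation}
As in \cite{C}, a prestack is a functor from ordinary commutative $k$-algebras to $\infty$-groupoids. Questions of size are settled by bounding cardinalities by a large $\kappa$ with $\kappa^{\aleph_0}=\kappa$. We write $\QCoh(Z)$ for the limit of the unbounded derived $\infty$-categories $D(R)$ over all maps $\Spec R\to Z$. This construction takes colimits of prestacks to limits and is unchanged by \'etale sheafification. We therefore form quotients and classifying prestacks pointwise, without sheafifying.

Limits are homotopy limits, and gradings are cohomological. The symbol $\Rep$ always denotes an abelian category. The field $k$ is arbitrary unless we say otherwise.

\section{Universal complexes and \'etale germs}\label{s:germs}

In \ref{ss:hens} we list the properties of $R\{t\}$ that we need. In \ref{ss:univ} we pass from universal complexes to classifying prestacks, and in \ref{ss:defY} we introduce $Y$.

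\subsection{Henselian power series}\label{ss:hens}
We use the following standard facts about henselian pairs \cite{St}.
\begin{enumerate}
\item[(H1)] Henselisation commutes with filtered colimits and with finite base change, in particular with quotients. The map $R\{t\}\to R[[t]]$ is injective (reduce to noetherian $R$), and is an isomorphism modulo each power of $(t)$.
\item[(H2)] If $(A,J)$ is a henselian pair over $R$, then elements of $J$ may be substituted for the variables of $R\{t\}$. Complete pairs are henselian. For $I\subset J$, the pair $(A,J)$ is henselian if and only if $(A,I)$ and $(A/I,J/I)$ are.
\item[(H3)] The ring $R\{t\}$ is the colimit of $\CO(U)$ over the \'etale neighbourhoods $U$ of the zero section of $\BA^n_R$.
\end{enumerate}
By (H3), $G^\et(R)$ is the group of germs of \'etale maps $U\to\BA^n_R$ which preserve the zero section over $R_\red$. So it is the group of that name in \cite{C}, and similarly for $K^\et$.

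\subsection{From families to classifying prestacks}\label{ss:univ}
The abelian form of the next statement is proved in \cite{C}, and the derived form is indicated in \cite[\S8.2]{C}. We include a proof.

\begin{prop}\label{p:univ}
There are symmetric monoidal equivalences $\UO\simeq\QCoh(BK^\et)$ and $\UD\simeq\QCoh(BG^\et)$.
\end{prop}

\begin{proof}
We have $\UD=\QCoh(\CM)$, where $\CM=\colim\,(X/S)_\dR$. For $T=\Spec R$, the space $\CM(T)$ is the classifying space of the category of families $X/S$ equipped with a $T$-point of $(X/S)_\dR$. This category contains the category $\CP$ of families $X/T$ equipped with a $T$-morphism $T_\red\to X$. Base change to $T$ is right adjoint to the inclusion, so $\CM(T)\simeq|\CP|$.

The category $\CP$ has fibre products, so each $\CP_{/X}$ is cofiltered. Let $\mathcal H$ be the groupoid of germs. It has the same objects as $\CP$, and
\[
\Hom_{\mathcal H}(X,X')=\colim_{U\to X}\Hom_\CP(U,X').
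\]
The comma category of $\CP\to\mathcal H$ under $X$ is the filtered colimit of the categories $\CP_{U/}$. Each of these has an initial object, so the comma category is contractible. Quillen's Theorem A gives $|\CP|\simeq\mathcal H$.

The automorphism group of $(\BA^n_T,0)$ in $\mathcal H$ is $G^\et(R)$. Choosing \'etale coordinates shows that every object is isomorphic to this one, Zariski locally on $T$. Hence $BG^\et\to\CM$ is an equivalence after sheafification. For $\CO$-modules, replace $T_\red$ by $T$ throughout.
\end{proof}

\subsection{Algebraic structures on the formal disc}\label{ss:defY}
\begin{defn}
The \emph{prestack of algebraic structures} is $Y(R)=K^\et(R)\backslash K(R)$.
\end{defn}

The class of $g$ records the subalgebra $R\{g_1,\dots,g_n\}$ of $R[[t]]$, whence the name.

\begin{lemma}\label{l:fibre}
The base change of $BK^\et\to BK$, or of $BG^\et\to BG$, to any affine scheme $S$ is isomorphic to $S\times Y$.
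\end{lemma}

\begin{proof}
Every map from $S$ to $BK$ or $BG$ factors through the base point, and the fibres over that point are $Y$ and $G^\et\backslash G$. Nilpotent translations belong to $G^\et$, so $G=G^\et K$. Since $G^\et\cap K=K^\et$, we get $G^\et\backslash G=Y$.
\end{proof}

\section{Cohomology of the prestack of algebraic structures}\label{s:acyclic}

After some generalities in \ref{ss:gen}, we show in \ref{ss:Q} that the additive analogue of $Y$ is acyclic. The tangent spaces of $Y$ are products of copies of this analogue, and in \ref{ss:Y} we use this to treat $Y$ itself.

\subsection{Acyclic prestacks}\label{ss:gen}
Let $Z$ be a prestack and $M$ a vector space. Put
\[
C(Z,M)=R\Gamma(Z,M\otimes\CO_Z)=\lim_{\Spec R\to Z}M\otimes R,
\]
and write $H^m(Z,M)$ for its cohomology.

We need slightly more general coefficients. Let $\sigma$ be an endofunctor of the category of $k$-algebras, such as $R\mapsto R[[z]]$. We write $H^m(Z,M\otimes\sigma R)$ for the cohomology of the limit of $M\otimes\sigma R$ over the same index category. Natural $k$-linear maps $\sigma R\to\sigma'R$ act on these groups. A natural map $\alpha:Z'(R)\to Z(\sigma R)$ is a functor between the index categories, and so gives a pullback
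\[
\alpha^*:H^m(Z,M)\longrightarrow H^m(Z',M\otimes\sigma R).
\]
If $\eta:\sigma R\to\sigma'R$ is a natural algebra homomorphism, then it is a natural transformation between the functors defined by $\alpha$ and by $Z(\eta)\circ\alpha$. Therefore
\begin{equation}\label{e:nat}
(Z(\eta)\circ\alpha)^*=\eta_*\circ\alpha^* .
\end{equation}

\begin{defn}
A prestack $F$ is \emph{acyclic} if $M\to C(F,M)$ is an equivalence for every vector space $M$.
\end{defn}

The same then holds for complexes $M$, since $M\otimes R\simeq\prod_iH^i(M)\otimes R[-i]$ naturally in $R$. If $F$ has a $k$-point, then $F$ is acyclic as soon as every class in every $H^m(F,M)$ is pulled back from $\Spec k$.

\begin{lemma}\label{l:ff}
Let $f:Z'\to Z$ be a map whose base change to every affine scheme $S$ is isomorphic over $S$ to $S\times F$, with $F$ acyclic. Then $f^*:\QCoh(Z)\to\QCoh(Z')$ is fully faithful. In particular $C(Z,M)\simeq C(Z',M)$ for all $M$.
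\end{lemma}

\begin{proof}
A limit of fully faithful functors is fully faithful, so we may assume that $Z=S$ is affine. For a complex $L$ of $\CO(S)$-modules we have $R\Gamma(S\times F,f^*L)=C(F,L)=L$. This suffices, because $\CO_S$ generates $\QCoh(S)$ under shifts and colimits.
\end{proof}

In particular, an extension of acyclic presheaves of abelian groups is acyclic.

\subsection{Formal series modulo henselian series}\label{ss:Q}
\begin{prop}\label{p:Q}
Over any field, the prestack $Q(R)=R[[t]]/R\{t\}$ is acyclic.
\end{prop}

\begin{proof}
Filter $R[[t]]$ by the subrings
\[
A_i(R)=R[[t_1,\dots,t_i]]\{t_{i+1},\dots,t_n\},\qquad 0\le i\le n.
\]
It is enough to show that each $Q_i=A_i/A_{i-1}$ is acyclic. We shall join the identity of $Q_i$ to the zero map by a family which is, in effect, parametrised by $\mathbb P^1$.

\emph{Step 1: difference quotients.} Let $z$ be a new variable, and put
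\[
B=R[[t_1,\dots,t_{i-1},z]]\{t_{i+1},\dots,t_n\}\subset A_{i-1}(R[[z]]).
\]
The substitution $t_i=z$ maps $A_i(R)$ isomorphically onto $B$. We claim that it also identifies $A_j(R[[z]])/(z-t_i)$ with $B$, for $j=i$ and for $j=i-1$. By (H1), this quotient is a henselisation of $R[[t_1,\dots,t_{i-1},z]][t_{i+1},\dots,t_n]$. It is taken along $(t_{i+1},\dots,t_n)$ when $j=i$, and along $(z,t_{i+1},\dots,t_n)$ when $j=i-1$. The two agree by (H2), because $B/(t_{i+1},\dots,t_n)$ is $z$-adically complete. This proves the claim.

The element $z-t_i$ is not a zero divisor in $R[[z,t]]$. The claim therefore shows that
\[
\Delta f=\frac{f-f|_{t_i=z}}{z-t_i}
\]
defines an additive map $A_j(R)\to A_j(R[[z]])$ for both values of $j$.

\emph{Step 2: the family.} We obtain natural maps
\begin{align*}
\alpha&:Q_i(R)\to Q_i(R[z^{-1}]), & f&\mapsto f/(1-z^{-1}t_i),\\
\beta&:Q_i(R)\to Q_i(R[[z]]), & f&\mapsto z\,\Delta f .
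\end{align*}
They induce the same map $\gamma$ to $Q_i(R((z)))$. Indeed,
\[
\frac{f}{1-z^{-1}t_i}-z\,\Delta f=\frac{f|_{t_i=z}}{1-z^{-1}t_i},
\]
and the right side lies in $A_{i-1}(R((z)))$. Setting $z^{-1}=0$ in $\alpha$ gives the identity, and setting $z=0$ in $\beta$ gives the zero map $0:Q_i\to Q_i$.

\emph{Step 3: the constant term.} Let $\mathrm{ct}:R((z))\to R$ extract the coefficient of $z^0$. This is a natural linear map. On $R[z^{-1}]$ it is evaluation at $z^{-1}=0$, and on $R[[z]]$ it is evaluation at $z=0$. For $x\in H^m(Q_i,M)$, repeated use of \eqref{e:nat} gives
\[
x=\mathrm{ct}_*\alpha^*x=\mathrm{ct}_*\gamma^*x=\mathrm{ct}_*\beta^*x=0^*x .
\]
So $x$ is pulled back from $\Spec k$.
\end{proof}

\subsection{Acyclicity in characteristic zero}\label{ss:Y}
For $g\in K(R)$ put
\[
g_\lambda=\lambda^{-1}g(\lambda t)\in K(R[\lambda]).
\]
The map $g\mapsto g_\lambda$ is a homomorphism. It takes $K^\et(R)$ into $K^\et(R[\lambda])$, as one sees by writing $g=\sum t_ih_i$ with $h_i\in R\{t\}^n$. At $\lambda=1$ we recover $g$. At $\lambda=0$ we get the linear part of $g$, which lies in $K^\et(R)$.

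\begin{thm}\label{t:Y}
If $k$ has characteristic zero, then $Y$ is acyclic.
\end{thm}

\begin{proof}
Fix $x\in H^m(Y,M)$.

\emph{Step 1: the differential of $x$ vanishes.} Let $TY(R)=Y(R[\epsilon])$, where $\epsilon^2=0$. Let $\pi:TY\to Y$ be the projection and $s$ the zero section. A point of $TY(R)$ above the class of $g\in K(R)$ is represented by $(t+\epsilon v)\circ g$, with $v\in R[[t]]^n$ and $v(0)=0$. Since $R[\epsilon]\{t\}=R\{t\}[\epsilon]$, two such $v$ give the same point exactly when their difference lies in $R\{t\}^n$. Hence the base change of $\pi$ to an affine scheme $S$ is $S\times Q^n$. By Proposition \ref{p:Q} and Lemma \ref{l:ff}, $\pi^*$ is an isomorphism on $H^m(-,M)$. Therefore so is $s^*$.

Let $\tau:TY(R)\to Y(R[\epsilon])$ be the identity map, and write
\[
\tau^*x=\pi^*x+\epsilon\,dx,\qquad dx\in H^m(TY,M).
\]
The map $\tau\circ s$ is induced by the inclusion $R\to R[\epsilon]$. So $s^*dx=0$ by \eqref{e:nat}, and thus $dx=0$.

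\emph{Step 2: integration.} Let $\alpha:Y(R)\to Y(R[\lambda])$ be induced by $g\mapsto g_\lambda$. Following it by $\lambda\mapsto\lambda+\epsilon$ gives a map $\alpha':Y(R)\to TY(R[\lambda])$. We compute the coefficient of $\epsilon$ in $(\tau\circ\alpha')^*x$ in two ways, once using \eqref{e:nat}, and find
\[
(\partial_\lambda)_*\alpha^*x=\alpha'^*dx=0\quad\text{in }H^m(Y,M\otimes R[\lambda]).
\]
In characteristic zero, $\mathrm{ev}_1-\mathrm{ev}_0=\int_0^1\circ\,\partial_\lambda$ as natural linear maps $R[\lambda]\to R$. Consequently
\[
x=(\mathrm{ev}_1)_*\alpha^*x=(\mathrm{ev}_0)_*\alpha^*x .
\]
At $\lambda=0$ the map $\alpha$ is constant, so $x$ is pulled back from $\Spec k$.
\end{proof}

\section{Derived representations of the groups of \'etale automorphisms}\label{s:reps}

We now turn to essential surjectivity. We treat ordinary representations of $K^\et$ in \ref{ss:heart} and complexes in \ref{ss:complexes}. In \ref{ss:G} we pass from $K$ to $G$ by base change.

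\subsection{Ordinary representations}\label{ss:heart}
Let $a_{i,J}\in\CO(K)$ be the coefficient of $t^J$ in $g_i$, and give it \emph{weight} $|J|-1$. Then $\CO(N_c)$ is the polynomial ring on the $a_{i,J}$ of weight at least $c$.

\begin{prop}\label{p:heart}
Over any field, every representation $V$ of $K^\et$ extends to $K$.
\end{prop}

\begin{proof}
Grade $V$ so that the scalar $\lambda\in\mathbb G_m\subset K^\et$ acts on $V_d$ by $\lambda^{-d}$. Fix $v\in V_d$. For $g\in K^\et(R)$, write $gv$ as a finite sum $\sum_j\rho_j(g)$ with $\rho_j(g)\in V_{d+j}\otimes R$.

\emph{Step 1: each $\rho_j$ is polynomial.} After inverting $\lambda$, the element $g_\lambda$ is a conjugate of $g$. Hence $g_\lambda v=\sum_j\lambda^j\rho_j(g)$. The left side lies in $V\otimes R[\lambda]$, so $\rho_j=0$ for $j<0$. Reducing modulo $\lambda^{j+1}$ gives $\rho_j(g)=\rho_j(g_{\le j+1})$. Polynomial automorphisms of bounded degree form an affine scheme, so $\rho_j$ is given by an element of $V_{d+j}\otimes\CO(K)$. This element has weight $j$. On $N_1$ we have $\rho_0=v$.

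\emph{Step 2: $v$ is fixed by some $N_c\cap K^\et$.} Over $k[b_1,\dots,b_n,z_1,\dots,z_n]$, define $h$ by
\[
h_i=t_i+b_i\sum_{|J|\ge2}z^Jt^J .
\]
These series are rational, so $h$ belongs to $K^\et$. Choose $c\ge1$ with $\rho_j(h)=0$ for all $j\ge c$. We claim that $\rho_j|_{N_c}=0$ for all $j>0$.

Suppose not. Let $q\ge1$ be the least degree of a monomial occurring in one of these polynomials, and let $L_j$ be the part of $\rho_j|_{N_c}$ of degree $q$. Considering weights, $L_j=0$ for $j<qc$.

Take polynomial elements $u=t+s\phi$ and $u'=t+s\phi'$ of $N_c$ over $R[s]/(s^{q+1})$. Then $uv=v+s^q\sum_jL_j(\phi)$, and $u$ acts trivially modulo $s$. Also $u\circ u'\equiv t+s(\phi+\phi')$ modulo $s^2$. Comparing $(u\circ u')v$ with $u(u'v)$ shows that each $L_j$ is additive. An additive form of degree $q$ is a linear combination of $q$th powers of the variables, so
\[
L_j=\sum_{q(|J|-1)=j}\ell_{i,J}\,a_{i,J}^q,\qquad \ell_{i,J}\in V_{d+j}.
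\]

Now factor $h=h_{\le c}\circ u$ with $u\in N_c\cap K^\et$. Both factors are the identity modulo $(b)$, and $a_{i,J}(u)\equiv b_iz^J$ modulo $(b)^2$ for $|J|>c$. Therefore, for $j>0$,
\[
\rho_j(h)\equiv\rho_j(h_{\le c})+\sum_{q(|J|-1)=j}\ell_{i,J}\,b_i^qz^{qJ}\pmod{(b)^{q+1}}.
\]
Let $j\ge qc$. The left side is zero. The non-zero coordinates of $h_{\le c}$ of positive weight lie in $(b)$ and have weight less than $c$. A monomial of weight $j$ needs more than $q$ of them, so $\rho_j(h_{\le c})\equiv0$. Hence all $\ell_{i,J}$ vanish. This contradicts the choice of $q$ and proves the claim.

\emph{Step 3: the extension.} By Step 2, any finite set of vectors is fixed by some $N_c\cap K^\et$. For $g\in K(R)$ we may therefore define $gv=g_{\le c}v$ with $c\gg0$. This extends the given action. It is itself an action, because $(g\circ g')_{\le c}$ and $g_{\le c}\circ g'_{\le c}$ differ by an element of $N_c\cap K^\et$.
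\end{proof}

\subsection{Complexes}\label{ss:complexes}
\begin{lemma}\label{l:t}
Let $H$ be a group-valued prestack. Then $\QCoh(BH)$ has a left and right complete t-structure, with heart $\Rep(H)$, for which pullback to every affine scheme is t-exact.
\end{lemma}

\begin{proof}
Every map $\Spec R\to BH$ factors through $\Spec k$. So the value of an object at $R$ is a direct sum of shifts of free $R$-modules. Truncation of such complexes commutes with every base change. We may therefore truncate, and reassemble compatible towers of truncations, separately at each $R$. The assertions then follow from the corresponding ones for $D(R)$.
\end{proof}

\begin{prop}\label{p:K}
If $Y$ is acyclic, then pullback along $f:BK^\et\to BK$ is an equivalence on $\QCoh$.
\end{prop}

\begin{proof}
The functor $f^*$ is t-exact, and it is fully faithful by Lemmas \ref{l:fibre} and \ref{l:ff}. So its essential image is closed under shifts and colimits. The image contains the heart, by Proposition \ref{p:heart}. It therefore contains all bounded objects, and then all objects which are bounded below.

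Let $\CF$ be arbitrary. By full faithfulness, the tower $(\tau^{\ge-a}\CF)_a$ is the pullback of a compatible tower of truncations on $BK$. By left completeness, that tower consists of the truncations of an object $\mathcal G$. Now $f^*\mathcal G$ and $\CF$ have isomorphic towers of truncations, so they are isomorphic.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:G}
The prestack $Y$ is acyclic, by Theorem \ref{t:Y} in characteristic zero and by Theorem \ref{t:curves} below for $n=1$. So Proposition \ref{p:K} applies.

Let $S$ be affine and let $q:S\to BK$ be the constant map. Its base change to an affine scheme $T$ is $T\times S\times K$, which is affine and flat over $T$. Thus $\mathcal A=q_*\CO_S$ commutes with base change. For any prestack $Z$ over $BK$, the category $\QCoh(Z\times_{BK}S)$ is that of $\mathcal A|_Z$-modules in $\QCoh(Z)$: this is clear for affine $Z$, and passes to limits. Take $Z=BK$ and $Z=BK^\et$. Since $f^*$ is a symmetric monoidal equivalence, we conclude that
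\[
\QCoh(S)\longrightarrow\QCoh(S\times Y)
\]
is an equivalence.

Write a prestack $Z$ over $BG$ as a colimit of affine schemes. Then (2) follows from the last display and Lemma \ref{l:fibre}. The case $Z=BG$, together with Propositions \ref{p:K} and \ref{p:univ}, gives the equivalences in (1). They are t-exact for the t-structures of Lemma \ref{l:t}. The hearts $\Rep(K^\et)$ and $\Rep(G^\et)$ are the abelian categories of universal modules, by \cite[\S\S4--6]{C}. \qed

\section{Convergent and non-convergent universal complexes}\label{s:conv}

Throughout this section $k$ has characteristic zero, and we identify $\UO$ and $\UD$ with $\QCoh(BK)$ and $\QCoh(BG)$. We prove the first two parts of Theorem \ref{t:conv} in \ref{ss:bdd}, and the third in \ref{ss:example}.

\subsection{Complexes which are bounded below}\label{ss:bdd}
We use the following criterion, dual to \cite[Proposition 1.3.3.7]{L}. Let $\mathcal C$ be a stable $\infty$-category with a right complete t-structure. Suppose that every object of the heart embeds in an object $I$ of the heart such that $\Ext^i_{\mathcal C}(V,I)=0$ for all $V\in\mathcal C^\heartsuit$ and $i>0$. Then $D^+(\mathcal C^\heartsuit)\simeq\mathcal C^+$.

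\begin{proof}[Proof of Theorem \ref{t:conv}(1) and (2)]
Identify $\BA^n\times K$ with the scheme of tuples in $R[[t]]^n$ with invertible Jacobian and arbitrary constant term. The group $G$ acts freely by precomposition. Two tuples are in the same orbit exactly when their constant terms differ by nilpotents. So the quotient is $\BA^n_\dR$, and we get a map $q:\BA^n_\dR\to BG$ with affine fibre $\BA^n\times K$.

The category $\QCoh(\BA^n_\dR)$ is the derived category of left $\CD$-modules on $\BA^n$ \cite{GR}. The functor $q^*$ is t-exact. So is $q_*$, since the complex underlying $q_*J$ is $J\otimes\CO(K)$. Given $W\in\Rep(G)$, embed $q^*W$ in an injective $\CD$-module $J$. Then $W\subset q_*q^*W\subset q_*J$, and
\[
\Ext^i(V,q_*J)=\Ext^i(q^*V,J)=0\qquad(i>0).
\]
The criterion gives $D^+(\Rep G)\simeq\QCoh(BG)^+$. For $K$, use $\Spec k\to BK$ in place of $q$. Left completeness is Lemma \ref{l:t}, and (1) follows.

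By (1), a bounded below object of $\UO$ is represented by a bounded below complex $V^\bullet$ of representations of $K$. This complex is the union of the subcomplexes $(V^\bullet)^{N_c}$, which proves (2).
\end{proof}

As an application we compute de Rham cohomology over all families at once. Let $W_n$ be the Lie algebra of formal vector fields.

\begin{cor}
Let $\mathcal V$ be the universal $\CD$-module attached to $V\in\Rep(G)$. Then
\[
H^*\Big(\lim_{X/S}R\Gamma\big((X/S)_\dR,\mathcal V\big)\Big)\simeq H^*_{\mathrm{cont}}(W_n,GL_n;V).
\]
For $\mathcal V=\CO$ this is $k[c_1,\dots,c_n]$, with $\deg c_i=2i$, modulo all elements of degree greater than $2n$.
\end{cor}

\begin{proof}
By Theorem \ref{t:conv}(1), the left side is $\Ext^*_{\Rep(G)}(k,V)$. The right side is a $\delta$-functor in $V$ with the same degree zero term. So it suffices to check that its higher terms vanish on the representations $q_*J$ above. These are cofree over $K$. The Hochschild--Serre spectral sequence therefore reduces the cochain complex to its $K$-basic part, which is the de Rham complex of $J$ on $\BA^n$. This has no higher cohomology, since $J$ is injective. The last sentence is the theorem of Gelfand and Fuks \cite[Ch.~2, \S2]{Fu}.
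\end{proof}

\subsection{A complex which is not convergent}\label{ss:example}
The example exploits infinite cohomological dimension, as do Neeman's examples of derived categories which are not left complete \cite{Ne}. We need Goncharova's theorem \cite{Go} that, for $c\ge1$, the Lie algebra $t_1^{c+1}k[[t_1]]\partial_{t_1}$ has non-zero continuous cohomology in every degree.

\begin{proof}[Proof of Theorem \ref{t:conv}(3)]
Let $H_c\subset N_c$ be the pro-unipotent subgroup with this Lie algebra. It consists of the tuples $(h(t_1),t_2,\dots,t_n)$ in $N_c$. Its cohomology is that of its Lie algebra, so $H^{c+1}(BH_c,k)\ne0$.

The map $p:BH_c\to BK$ is affine. Indeed, write $g\in K$ as $u\circ\ell$ with $u\in N_1$ and $\ell$ linear. The series $u_1(t_1,0,\dots,0)$ is uniquely of the form $h\circ P$, with $h\in H_c$ and $P$ a polynomial of degree at most $c$. The map $g\mapsto h$ is $H_c$-equivariant, so $H_c\backslash K$ is isomorphic to a closed subscheme of $K$.

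Hence $V_c=p_*\CO$ is a representation of $K$. By adjunction, a non-zero class in $H^{c+1}(BH_c,k)$ gives a map $\omega_c:k\to V_c[c+1]$ whose restriction to $BH_c$ is non-zero. Put
\[
\CF=\operatorname{fib}\Big(k\xrightarrow{(\omega_c)}\prod_{c\ge1}V_c[c+1]\Big).
\]
By left completeness the product lies in degrees $\le-2$, so $H^0(\CF)=k$.

Suppose that $\CF$ is convergent. Then there is a map $\CF'\to\CF$ which is surjective on $H^0$, with $\CF'$ pulled back from some $BK^{(c)}$. Over $BN_c$ the complex $\CF'$ is constant, so the map $\CF\to k$ acquires a section there. Thus $\omega_c$ vanishes on $BN_c$, and hence on $BH_c$. This is a contradiction.
\end{proof}

\section{Curves in arbitrary characteristic}\label{s:curves}

The proof of Theorem \ref{t:Y} uses integration. Here we give a different argument for $n=1$, valid over any field. We prove a finite determinacy lemma in \ref{ss:det} and apply it in \ref{ss:curves}.

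Let $\BV$ be the affine scheme with $\BV(R)=tR[[t]]$, and let $a_j$ be the coefficient of $t^j$. Let $E(R)$ be the quotient of $tR\{t\}\times K(R)$ by the relation $(h\circ u,g)\sim(h,u\circ g)$ for $u\in K^\et(R)$. There are maps
\[
Y\xleftarrow{\ p\ }E\xrightarrow{\ \pi\ }\BV,\qquad p[h,g]=[g],\quad\pi[h,g]=h\circ g.
\]
A point of $E$ is an algebraic structure together with a function which is algebraic for it.

\subsection{Finite determinacy}\label{ss:det}
Let $R$ be complete and separated with respect to a finitely generated ideal $I$. Call $w\in R[[t]]$ \emph{regular} if modulo $I$ it is a power of $t$ times a unit. The next proof is a version of Tougeron's argument \cite{T}.

\begin{lemma}\label{l:det}
If $f\in\BV(R)$ has regular derivative, then exactly one point of $E(R)$ lies above $f$.
\end{lemma}

\begin{proof}
We begin with two observations.

(a) Let $w$ be regular. By Weierstrass preparation and division, $w$ is not a zero divisor, and it is a unit times a monic polynomial $P\equiv t^d\bmod I$, with $R[t]/P=R[[t]]/P$. The ring $R[t]/P$ is $I$-adically complete and $t$ is nilpotent modulo $I$. So it is henselian along $(t)$, and equals $R\{t\}/P$ by (H1). It follows that if $w$ and $we$ lie in $R\{t\}$, with $e\in R[[t]]$, then $e\in R\{t\}$.

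(b) For $\phi\in R[[t]]$, write $\phi(t+s)=\phi+\phi's+s^2F(t,s)$. Then
\[
\phi(t+t^2\phi'y)=\phi+t^2\phi'^2\,\Phi(y),\qquad\Phi(y)=y+t^2y^2F(t,t^2\phi'y).
\]
For each $e\in R[[t]]$, the equation $\Phi(y)=e$ has a unique solution $y\in R[[t]]$, by $t$-adic iteration. If $\phi$ and $e$ lie in $R\{t\}$, then so does $y$. Indeed, $(t,\Phi(e(0)+y_1)-e)$ is then an element of the group $K^\et$ in the two variables $(t,y_1)$, and we may evaluate its inverse at $(t,0)$.

For existence, divide to get $f=h-t^2f'^2e$ with $h$ a polynomial. Solve $\Phi(y)=e$ for $\phi=f$, and put $u=t+t^2f'y$. Then $f\circ u=h$, so $[h,u^{-1}]$ lies above $f$.

For uniqueness, suppose that $h_1\circ g_1=h_2\circ g_2=f$, and put $g=g_2\circ g_1^{-1}$. We must show that $g\in K^\et(R)$. The series $h_1'$ is regular by the chain rule. So there is a polynomial $g_0\in K(R)$ congruent to $g$ modulo $t^2h_1'$. Then $u=g^{-1}\circ g_0$ has the form $t+t^2h_1'y$, and $h_1\circ u=h_2\circ g_0$ lies in $R\{t\}$. Take $\phi=h_1$. By (a) we have $\Phi(y)\in R\{t\}$, and by (b) we have $y\in R\{t\}$. Hence $u$ and $g$ lie in $K^\et(R)$.
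\end{proof}

\subsection{Acyclicity for curves}\label{ss:curves}
\begin{thm}\label{t:curves}
If $n=1$, then $Y$ is acyclic over any field.
\end{thm}

\begin{proof}
List the coordinates $a_j$ with $j\ne0$ in $k$, in increasing order, as $b_1,b_2,\dots$. Fix $M$ and $r\ge0$, and put $A=k[b_1,\dots,b_r]$ and $I=(b_1,\dots,b_r)$. For a prestack $Z$ over $\Spec A$, let $Z_r$ be the open part on which $I$ is the unit ideal. Put
\[
\Gamma_r(Z)=\operatorname{fib}\big(C(Z,M)\to C(Z_r,M)\big)=\lim_{\Spec R\to Z}M\otimes R\Gamma_I(R).
\]
Call $Z$ \emph{flat} if it is a colimit of affine schemes flat over $A$. For flat $Z$:
\begin{enumerate}
\item[(i)] $\Gamma_r(Z)$ lies in degrees $\ge r$;
\item[(ii)] the limit is unchanged if we use only those $R$ which are flat over $A$ and $I$-adically complete.
\end{enumerate}
Both limits take colimits in $Z$ to limits, so it suffices to check this for $Z=\Spec B$ with $B$ flat. Then $R\Gamma_I(B)=B\otimes_AH^r_I(A)[-r]$, which gives (i). The completion $\widehat B$ is flat over the noetherian ring $A$, and it is initial in the restricted index category. Also $R\Gamma_I(B)=R\Gamma_I(\widehat B)$, which gives (ii).

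The scheme $\BV$ is flat, and so is $E$. To see the latter, let $g\in K(S)$ with $S$ affine, and let $d$ be large. The first $d$ coefficients of $h\circ g$ are obtained from those of $h$ by an invertible linear map. Hence $S\times_YE$ is the product of $\Spec k[a_1,\dots,a_d]$ with a prestack over $k$, and so it is flat. The prestack $E$ is the colimit of these.

The open parts $\BV'$ and $E'$ on which $b_{r+1}$ is invertible are flat as well. For complete $R$, every point of $\BV'(R)$ has regular derivative. By Lemma \ref{l:det} and (ii), $\Gamma_r(\BV')\simeq\Gamma_r(E')$. By Zariski excision these are the fibres of
\[
C(\BV_{r+1},M)\to C(\BV_r,M)\quad\text{and}\quad C(E_{r+1},M)\to C(E_r,M).
\]
Since $\BV_0$ and $E_0$ are empty, induction gives $C(\BV_r,M)\simeq C(E_r,M)$ for every $r$. Taking $r>m+1$ and using (i), we find that $\pi^*:H^m(\BV,M)\to H^m(E,M)$ is an isomorphism.

Finally, let $s[g]=[0,g]$ be the zero section of $p$. Given $x\in H^m(Y,M)$, write $p^*x=\pi^*x'$. Then $x=s^*p^*x=(\pi\circ s)^*x'$, and $\pi\circ s$ is constant.
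\end{proof}

\begin{rmk}\label{r:open}
The hypothesis on $k$ and $n$ enters Theorem \ref{t:main} only through the acyclicity of $Y$. We have not been able to decide whether $Y$ is acyclic in positive characteristic for $n\ge2$. The argument of this section does not extend directly, since the discriminant of a formal map to $\BA^n$ need not be algebraic.
\end{rmk}

\end{document}
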